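\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wred}{w_{\mathrm{red}}}
\newcommand{\wblue}{w_{\mathrm{blue}}}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Full}{Full}
\DeclareMathOperator{\vc}{vc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{setting}{Setting}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Ramsey numbers of non-expanding graphs of unbounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Ramsey number $R(H,H)$ is the least $N$ for which every red/blue colouring of the edges of $K_N$ has a monochromatic copy of $H$.

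We prove that for every $k\ge14$ the largest Ramsey number of an $n$-vertex graph of treewidth at most $k$ is $(2^k+o(1))n$, and that for every sufficiently large $t$ the largest Ramsey number of an $n$-vertex graph with no $K_t$ minor is $(2^{t-2}+o(1))n$.

We also show that a $d$-degenerate $n$-vertex graph $H$ with bounded arrangeability and sublinear separators satisfies $R(H,H)\le(2^d+o(1))n$ if $d\ge14$, which is best possible, and $R(H,H)\le(2^{d+1}+o(1))n$ for all $d$. None of these results restricts the maximum degree.
\end{abstract}

\maketitle

\section{Introduction}

For graphs $G$ and $H$ we write $R(G,H)$ for their Ramsey number, that is, the least $N$ such that every red/blue colouring of $E(K_N)$ has a red $G$ or a blue $H$.

Sparse graphs have linear Ramsey numbers. This was proved for bounded maximum degree by Chv\'atal, R\"odl, Szemer\'edi and Trotter~\cite{CRST}, for bounded arrangeability by Chen and Schelp~\cite{CS}, for graphs excluding a fixed minor or subdivision by R\"odl and Thomas~\cite{RT}, and for bounded degeneracy by Lee~\cite{Lee}, as Burr and Erd\H{o}s~\cite{BE} had conjectured. The constants are much less well understood. For maximum degree $\Delta$ the best constant is $2^{\Theta(\Delta)}$, by results of Graham, R\"odl and Ruci\'nski~\cite{GRR} and Dragani\'c and Sudakov~\cite{DS}. For degeneracy $d$, Chen and Lin~\cite{CL} obtained $2^{O(d^2)}$.

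For graphs which do not expand, one can hope to find the leading constant itself. Allen, Brightwell and Skokan~\cite{ABS} showed that $R(H,H)\le(2\chi(H)+4)n$ if $H$ has $n$ vertices, bounded degree and sublinear bandwidth. B\"ottcher, Taraz and W\"urfl~\cite{BTW} extended this to arrangeable graphs with degrees up to $\sqrt n/\log n$. Allen, Mergoni Cecchelli, Roberts and Skokan~\cite{AMRS} determined the Ramsey numbers of squares of long paths, and obtained the sharp constant for balanced $3$-colourable graphs of bounded degree and sublinear bandwidth.

The most familiar non-expanding classes, such as those of bounded treewidth or with an excluded minor, contain graphs with vertices of linear degree. Here the chromatic number no longer controls the answer. Writing $+$ for the join, the \emph{book} $K_k+\overline{K}_{n-k}$ has treewidth $k$, and Conlon~\cite{Conlon} proved that
\begin{equation}\label{eq:book}
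R\big(K_k+\overline K_{n-k},K_k+\overline K_{n-k}\big)=(2^k+o(1))n\,,
\end{equation}
answering a question of Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS} and confirming asymptotically a conjecture of Thomason~\cite{Th82}. For $k=1$ the book is a star, and Zhao~\cite{Zhao} showed that every large tree has Ramsey number at most $2n-2$. We prove that books are asymptotically extremal in far larger classes. Let $\vc(F)$ denote the size of a smallest vertex cover of $F$.

\begin{theorem}\label{thm:main}
There is an absolute constant $t_0$ such that the following hold as $n\to\infty$.
\begin{enumerate}[label=(\alph*)]
\item For each $k\ge14$, the maximum of $R(H,H)$ over $n$-vertex graphs $H$ of treewidth at most $k$ is $(2^k+o(1))n$.
\item For each $t\ge t_0$, the maximum over $n$-vertex graphs with no $K_t$ minor is $(2^{t-2}+o(1))n$.
\item More generally, if $F$ has $t\ge t_0$ vertices and $\vc(F)\ge3\log_2t$, then the maximum over $n$-vertex graphs with no $F$ minor is $(2^{\vc(F)-1}+o(1))n$.
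\end{enumerate}
\end{theorem}

The lower bounds are given by books and a random colouring. The upper bounds are cases of a theorem which does not mention minors. A graph is \emph{$D$-degenerate} if it has a vertex order in which each vertex has at most $D$ earlier neighbours. An order is \emph{$a$-arrangeable} if, for each vertex $v$, the later neighbours of $v$ have in total at most $a$ neighbours among $v$ and the vertices before $v$; a graph is $a$-arrangeable if it has such an order. An $n$-vertex graph is \emph{$\beta$-separable} if one can delete at most $\beta n$ vertices so that all remaining components have at most $\beta n$ vertices. For $1\le d\le D$, put
\begin{equation}\label{eq:kappa}
\kappa(d,D)=\begin{cases}2^d&\text{if }2^d\ge4d(D+2)^2,\\ 2^{d+1}+4(D-d)&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{thm:general}
For all positive integers $a$, $h$ and $d\le D$, and all $\gamma>0$, there are $\beta>0$ and $n_0$ with the following property. If $H$ is a $D$-degenerate, $a$-arrangeable and $\beta$-separable graph on $n\ge n_0$ vertices which does not contain $K_{d+1,h}$, then
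\[R(H,H)\le\big(\kappa(d,D)+\gamma\big)n\,.\]
\end{theorem}

The parameters $a$ and $h$ affect only $\beta$ and $n_0$. A $d$-degenerate graph contains no $K_{d+1,d+1}$, so for such graphs we may take $D=d$. The constant is then $2^d$ for $d\ge14$, and $2^{d+1}$ for smaller $d$. The theorem applies to arrangeable graphs of sublinear bandwidth, and to every subgraph-closed class with strongly sublinear separators, since these classes have bounded arrangeability~\cite{DN,Zhu}. It also determines many individual Ramsey numbers asymptotically. For example, if $d\ge15$ then $K_d+P_n^2$ and $K_d+C_n^2$ both have Ramsey number $(2^d+o(1))n$.

Some relation between $d$ and $D$ is needed for the constant to be $2^d$. Indeed, $P_n^D$ satisfies the hypotheses for every $d\le D$ and has Ramsey number greater than $D(n-1)$, so $2^d\ge D$ is necessary. Separability cannot be dropped either, as the bounded degree graphs of~\cite{GRR} show. We do not know whether Theorem~\ref{thm:main}(a) holds for $3\le k\le13$; there our bounds differ by a factor of two. It does hold for $k\le2$, as we explain in Section~\ref{sec:final}.

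\medskip

Our proof uses a regular partition in which each cluster is also regular with itself, and so has a colour. We place a small separator of $H$, which includes all the vertices of linear degree, in a few clusters called hubs. The remaining components must then fill the common neighbourhoods of the hubs almost perfectly. The starting point is the dichotomy behind~\eqref{eq:book}, in the form given by Conlon, Fox and Wigderson~\cite{CFW}: either some red cluster is the spine of a large red book, or every $d$ red clusters have a large blue common neighbourhood. This gives no information on the edges inside the neighbourhood, which we need.

If we discard the clusters of the minority colour, as is done with cliques in~\cite{ABS}, we lose a factor of two. As in~\cite{AMRS}, the sharp bound requires us to use both colours together. We do so by truncating Conlon's inequality, which forces the useful part of each neighbourhood to be spread over many clusters. We then build a random homomorphism in which the image of each vertex has exactly a prescribed distribution.

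\section{Notation, the main lemma and organisation}\label{sec:notation}

We write $|H|$ for the number of vertices of $H$, and $N(v)$ for the neighbourhood of $v$. Throughout, $1\le d\le D$ are fixed, $r=D+1$ and $\kappa=\kappa(d,D)$. If $\mu$ is a measure on a finite set, then $\int_Xf\,d\mu$ means $\sum_{x\in X}f(x)\mu(x)$. We first give the standard argument for the lower bounds.

\begin{proof}[Proof of Theorem~\ref{thm:main}, lower bounds]
Colour the edges of $K_N$ independently and uniformly, where $N=\lfloor(2^d-\gamma)n\rfloor$. By Chernoff's inequality, with high probability every $d$ vertices have fewer than $n-d$ common neighbours in each colour. Hence $K_d+\overline K_{n-d}$ has Ramsey number at least $(2^d-o(1))n$. This graph has treewidth $d$. All its minors have a vertex cover of size at most $d$, so it has no $F$ minor if $d=\vc(F)-1$. Finally, $\vc(K_t)=t-1$.
\end{proof}

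The next definition describes the weighted reduced graphs with which we work.

\begin{definition}
An \emph{$\eps$-template} is a finite set $\Omega$ of \emph{clusters}, each coloured red or blue, together with the uniform probability measure $\mu$ and symmetric functions $\wred,\wblue\colon\Omega^2\to[0,1]$, such that the following hold.
\begin{itemize}
\item Each pair $xy$ either has $\wred(x,y)+\wblue(x,y)=1$, or has both weights zero, in which case it is \emph{missing}.
\item For each $x$, the clusters $y$ such that $xy$ is missing have measure at most $\eps$.
\item If $x$ has colour $c$, then $w_c(x,x)=1$.
\end{itemize}
Clusters $x$ and $y$, possibly equal, are \emph{$c$-adjacent} if $w_c(x,y)>0$. A \emph{$c$-homomorphism} of a graph $H$ is a map $V(H)\to\Omega$ which sends each edge to a $c$-adjacent pair.
\end{definition}

In particular, a $c$-homomorphism may send both ends of an edge to one cluster, provided that this cluster has colour $c$.

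\begin{definition}
A \emph{rooted graph} is a $D$-degenerate graph $H$ with a set $S\subseteq V(H)$ such that each vertex outside $S$ has at most $D$ neighbours in $S$. It comes with a fixed \emph{degeneracy order}, in which each vertex has at most $D$ earlier neighbours, and a fixed proper colouring $\chi\colon V(H)\to[r]$. A vertex $v\notin S$ is \emph{ordinary} if it has at most $d$ neighbours in $S$ and they all precede $v$. The other vertices outside $S$ are \emph{exceptional}.
\end{definition}

We can now state our main lemma.

\begin{lemma}\label{lem:main}
For each $\gamma>0$ there are $\eps>0$ and $L\in\mathbb N$ such that for every $\eps$-template there are a colour $c$ and pairwise $c$-adjacent clusters $u_1,\dots,u_r$, not necessarily distinct, with the following property. For every $Y\subseteq\Omega$ with $\mu(Y)\le\eps$ and every rooted graph $(H,S)$, there is a random $c$-homomorphism $\psi$ of $H$ such that
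\begin{enumerate}[label=(\alph*)]
\item\label{main:a} we always have $\psi(s)=u_{\chi(s)}$ for all $s\in S$,
\item\label{main:b} the set $\psi(V(H)\setminus S)$ always avoids $Y$ and has at most $L$ elements, and
\item\label{main:c} for each ordinary vertex $v$ and each $x\in\Omega$ we have
\[\bP\big(\psi(v)=x\big)\le(1+\gamma)\kappa\,\mu(x)\,p_v(x)\,,\quad\text{where}\quad p_v(x)=\prod_{s\in N(v)\cap S}w_c(u_{\chi(s)},x)\,.\]
\end{enumerate}
\end{lemma}

We call $u_1,\dots,u_r$ the \emph{hubs}, and we use the notation $p_v$ for exceptional vertices too. One should think of $p_v(x)$ as the proportion of the cluster $x$ which is available to $v$ once $S$ has been embedded. If we charge $1/p_v(x)$ for sending $v$ to $x$, then~\ref{main:c} says that the expected charges are spread evenly and total at most about $\kappa|H|$.

Section~\ref{sec:prelim} collects some tools. We prove Lemma~\ref{lem:main} in Sections~\ref{sec:setting}--\ref{sec:sharp}. In Section~\ref{sec:reg} we deduce Theorem~\ref{thm:general}, and in Section~\ref{sec:final} we complete the proof of Theorem~\ref{thm:main}.

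\section{Preliminary lemmas}\label{sec:prelim}

We begin with Conlon's inequality and a truncated form of it.

\begin{lemma}[Conlon~{\cite[Lemma~8]{Conlon}}]\label{lem:conlon}
For all $t_1,\dots,t_d\in[0,1]$ we have
\[\prod_{i=1}^d(1-t_i)+\frac1d\sum_{i=1}^dt_i^d\ge2^{1-d}\,.\]
\end{lemma}

\begin{lemma}\label{lem:trunc}
Let $d\ge14$ and $s_1,\dots,s_d\in[0,2]$. Put
\[\nu=\min\Big(2,\prod_{i=1}^d(2-s_i)\Big)\quad\text{and}\quad\Phi=\frac1d\sum_{i=1}^d\min(s_i^d,4d)\,.\]
Then $\nu\ge2-\Phi$ and $\nu\ge(4-\Phi)/5$.
\end{lemma}

\begin{proof}
Both bounds are trivial if $\nu=2$ or $\Phi\ge4$. So we may assume that $\nu=\prod_i(2-s_i)$ and that $s_i^d<4d$ for all $i$. The first bound is now Lemma~\ref{lem:conlon}.

The function $y\mapsto\log(2-y^{1/d})$ has derivative $-1/\big(ds^{d-1}(2-s)\big)$, where $s=y^{1/d}$. It is therefore convex for $0\le y\le(2-2/d)^d$, and $(2-2/d)^d\ge2^d/4\ge4d$. Jensen's inequality gives $\nu\ge(2-s)^d$, where now $s=\Phi^{1/d}$. By H\"older's inequality,
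\[2^d=\big((2-s)+s\big)^d\le\Big((2-s)^d+\frac{s^d}5\Big)\big(1+5^{1/(d-1)}\big)^{d-1}\,.\]
By the monotonicity of power means, $\big(\frac{1+5^{1/(d-1)}}2\big)^{d-1}\le\big(\frac{1+5^{1/3}}2\big)^3<\frac52$. Hence $\nu+\Phi/5\ge4/5$.
\end{proof}

The next two lemmas construct couplings. The first is a fractional Hajnal--Szemer\'edi theorem~\cite{HS} with loops. The second will be used for a fractional analogue of the packing argument of Sauer and Spencer~\cite{SS}.

\begin{lemma}\label{lem:loops}
Let $\Gamma$ be a finite graph, with loops allowed, and let $\pi$ be a probability measure on $V(\Gamma)$. Suppose that for each loopless $x\in\supp\pi$, the vertices not adjacent to $x$ (including $x$) have measure at most $1/r$. Then there is a random tuple $(x_1,\dots,x_r)$ such that $x_i$ and $x_j$ are adjacent whenever $i\ne j$, and each $x_i$ has distribution $\pi$.
\end{lemma}

\begin{proof}
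We may assume that $\pi$ has full support. Since we can permute a tuple at random, it suffices to show that $\pi$ is a convex combination of the empirical distributions of pairwise adjacent $r$-tuples. By the separating hyperplane theorem, it is enough to find for each $f\colon V(\Gamma)\to\mathbb R$ such a tuple with $\frac1r\sum_if(x_i)\le\int f\,d\pi$.

Choose $x_i$ to minimise $f$ among the common neighbours of $x_1,\dots,x_{i-1}$, except that once a vertex with a loop has been chosen we repeat it until the end. The common neighbourhood of $i-1$ loopless vertices has measure at least $1-(i-1)/r>0$. So the tuple exists, and $\pi(\{x:f(x)<f(x_i)\})\le(i-1)/r$ for every $i$. Thus the increasing rearrangement of $f$ on $[0,1]$ is at least $f(x_i)$ on the interval $\big(\frac{i-1}r,\frac ir\big)$. Integrating gives the required inequality.
\end{proof}

\begin{lemma}\label{lem:hall}
Let $P$ and $Q$ be measures of equal total mass on finite sets $\mathcal X$ and $\mathcal Y$, and let some pairs in $\mathcal X\times\mathcal Y$ be called permitted. Suppose that for some $\theta\ge0$,
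\begin{itemize}
\item for each $x\in\supp P$, the $y$ with $(x,y)$ permitted have $Q$-mass at least $\theta$, and
\item for each $y\in\supp Q$, the $x$ with $(x,y)$ not permitted have $P$-mass at most $\theta$.
\end{itemize}
Then some measure on the permitted pairs has marginals $P$ and $Q$.
\end{lemma}

\begin{proof}
We verify Hall's condition. Let $X\subseteq\supp P$ be non-empty. If $P(X)\le\theta$, then the permitted partners of $X$ have $Q$-mass at least $\theta\ge P(X)$. Otherwise every $y\in\supp Q$ has a permitted partner in $X$.
\end{proof}

We will obtain Lemma~\ref{lem:main}\ref{main:b} by working inside a random sample of the clusters.

\begin{lemma}\label{lem:sample}
For all $q\in\mathbb N$ and $0<\eps<\frac12$ there is $L$ with the following property. Let $\mu$ be a probability measure on a finite set $\Omega$, let $U\subseteq\Omega$ have at most $q$ elements, and let $f_1,\dots,f_q\colon\Omega^q\times\Omega\to[0,2]$. Then there is a random probability measure $\hat\mu$ on $\Omega$, with $\bE\hat\mu(x)\le(1+2\eps)\mu(x)$ for all $x$, which always satisfies $|\supp\hat\mu|\le L$ and
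\[\Big|\int f_i(\mathbf y,\cdot)\,d\hat\mu-\int f_i(\mathbf y,\cdot)\,d\mu\Big|\le\eps\quad\text{for all $i\in[q]$ and $\mathbf y\in(U\cup\supp\hat\mu)^q$.}\]
\end{lemma}

\begin{proof}
Take the empirical measure of $L\ge4q/\eps$ independent samples from $\mu$. There are at most $q(L+q)^q$ ways to choose $i$ and to specify each coordinate of $\mathbf y$ as an element of $U$ or as the sample with a given index. Fix one, and condition on the specified samples. By Hoeffding's inequality for the other samples, the displayed bound fails with probability at most $2\exp(-\eps^2(L-q)/8)$. So for large $L$ all the bounds hold with probability at least $1-\eps$, and we condition on this event.
\end{proof}

Finally, we enlarge a separator so that it can be embedded first. Closure arguments of this kind are familiar in the theory of sparse graphs; see for example~\cite{Drange}.

\begin{lemma}\label{lem:closure}
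For all $a$ and $h$ there is an integer $b$ with the following property. Let $H$ be a $D$-degenerate, $a$-arrangeable graph with no $K_{d+1,h}$, fix a degeneracy order, and let $S_0\subseteq V(H)$. Then there is $S\supseteq S_0$ with $|S|\le b|S_0|$ such that $(H,S)$ is a rooted graph with at most $b|S_0|$ exceptional vertices, and $S$ is an initial segment of a $b$-arrangeable order of $H$.
\end{lemma}

\begin{proof}
Let $<$ be an $a$-arrangeable order. Each vertex has at most $a$ earlier neighbours, as we see by applying the definition to the last of them. Form $H^+$ by joining $u<v$ if they are adjacent in $H$ or have a common neighbour later than $u$. According as this common neighbour follows or precedes $v$, there are at most $a$ or $a^2$ choices for $u$. So each vertex has at most $a'=a^2+2a$ earlier neighbours in $H^+$.

Starting with $S_0$, repeatedly add a vertex which has at least $r$ neighbours in $H$, or at least $2a'r$ neighbours in $H^+$, in the current set. The final set $S$ spans at most $D|S|$ edges of $H$ and at most $a'|S|$ edges of $H^+$. We therefore added at most $\big(\frac Dr+\frac1{2r}\big)|S|=\big(1-\frac1{2r}\big)|S|$ vertices, so $|S|\le2r|S_0|$. By construction $(H,S)$ is a rooted graph.

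At most $(D+a)|S|$ vertices precede one of their neighbours in $S$, either in the degeneracy order or in $<$. Any other exceptional vertex $v$ has a set of $d+1$ neighbours in $S$ which precede $v$ in $<$. Given the last element of this set, there are at most $2^a$ possibilities for the set, and each has fewer than $h$ common neighbours. Hence there are at most $(D+a+2^ah)|S|$ exceptional vertices.

Now move $S$ to the front of $<$, keeping the order within $S$ and within its complement. For a vertex $v$, we count the vertices $u$ which are adjacent to some neighbour $v'$ of $v$, where in the new order $v'$ follows $v$ and $u$ does not. If $v\notin S$, then $v'>v$. So either $u\le v$, or $u$ is an $H^+$-neighbour of $v$ in $S$, and there are at most $a+2a'r$ choices. If $v\in S$, then $u\in S$ and $u\le v$. Either $v'>v$, or $v'$ is one of the at most $a$ earlier neighbours of $v$ and lies outside $S$. This gives at most $a+aD$ choices.
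\end{proof}

\section{General setting}\label{sec:setting}

We now start the proof of Lemma~\ref{lem:main}. We may assume $\gamma\le\frac12$. Put
\[\lambda=(1-\gamma/2)/\kappa\,,\]
so that $1/\lambda\le(1+2\gamma/3)\kappa$. We take $\eps$ sufficiently small in terms of $d$, $D$ and $\gamma$; the constants implicit in $O(\eps)$ depend only on these three parameters. In particular $(1+O(\eps))/\lambda\le(1+\gamma)\kappa$. Let $L\ge r$ be given by Lemma~\ref{lem:sample} for $\eps$ and $q=r^d+2D+5$.

Fix an $\eps$-template. For a cluster $u$ of colour $c$, write
\[w_u(x)=w_c(u,x)\,,\qquad\Full(u)=\{x:w_u(x)=1\}\,,\qquad\phi_u(x)=\min\big((2w_u(x))^d,4d\big)\,.\]
Apart from missing pairs, $\Full(u)$ is the set of clusters which are not adjacent to $u$ in the other colour. We first deal with templates in which a single cluster can serve as all the hubs.

\begin{definition}
A cluster $u$ of colour $c$ is \emph{rich} if there is a function $0\le\nu\le w_u^d$ on $\Omega$ with $\int\nu\,d\mu\ge\lambda$ such that each cluster $x$ of the other colour with $\nu(x)>0$ satisfies
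\begin{equation}\label{eq:rich}
\int_{\{y\,:\,w_c(x,y)=0\}}\nu\,d\mu\le\frac1r\Big(\int\nu\,d\mu-\eps\Big)\,.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:rich}
If the template has a rich cluster, then it satisfies the conclusion of Lemma~\ref{lem:main}.
\end{lemma}

\begin{proof}
Let $u$, $c$ and $\nu$ be as in the definition, and put $u_1=\dots=u_r=u$. Given $Y$, let $\pi$ be the probability measure on $\Omega\setminus Y$ proportional to $\nu\mu$. The normalising constant is at least $\int\nu\,d\mu-\eps$. So by~\eqref{eq:rich} we can apply Lemma~\ref{lem:loops} to the graph of $c$-adjacent pairs, obtaining $(x_1,\dots,x_r)$. Send $S$ to $u$, and each $v\notin S$ to $x_{\chi(v)}$. As $w_u>0$ on $\supp\pi$, this is a $c$-homomorphism, and it satisfies~\ref{main:a} and~\ref{main:b}. For ordinary $v$ we have $p_v\ge w_u^d\ge\nu$, so $\pi(x)\le\mu(x)p_v(x)/(\lambda-\eps)$. This gives~\ref{main:c}.
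\end{proof}

We may therefore work in the following situation.

\begin{setting}\label{setting}
No cluster is rich. The set of red clusters is $A$, the set of blue clusters is $B$, and $\mu(A)\ge\frac12$.
\end{setting}

\begin{lemma}\label{lem:degrees}
In Setting~\ref{setting}, the following hold for every $u\in A$.
\begin{enumerate}[label=(\roman*)]
\item\label{deg:i} We have $\int_Aw_u^d\,d\mu<\lambda$. In particular, $\mu(\Full(u)\cap A)<\lambda$.
\item\label{deg:ii} We have $\mu(\Full(u)\cap B)\le(r+\frac12)\lambda$.
\item\label{deg:iii} If $2^d\ge4d(D+2)^2$, then $\int\phi_u\,d\mu<1-\gamma/2$.
\end{enumerate}
The same statements hold with $A$ and $B$ exchanged.
\end{lemma}

\begin{proof}
We do not use $\mu(A)\ge\frac12$, so each part, once proved, is available in both colours. In each case we show that $u$ would otherwise be rich.

For~\ref{deg:i}, take $\nu=w_u^d\one_A$, for which~\eqref{eq:rich} is vacuous.

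For~\ref{deg:ii}, let $\nu$ be the indicator function of $\Full(u)\cap B$. By~\ref{deg:i} for blue clusters, the left side of~\eqref{eq:rich} is at most $\lambda+\eps\le\frac1r\big((r+\frac12)\lambda-\eps\big)$.

For~\ref{deg:iii}, take $\nu=2^{-d}\phi_u$. Here $\kappa=2^d$, so if~\ref{deg:iii} fails then $\int\nu\,d\mu\ge\lambda$. Also $\nu\le4d\,2^{-d}\le(r+1)^{-2}$. By~\ref{deg:i} and~\ref{deg:ii}, a blue cluster is red-adjacent to all clusters outside a set of measure at most $(r+2)\lambda$. So the left side of~\eqref{eq:rich} is at most $(r+2)\lambda/(r+1)^2$. This is at most $(\lambda-\eps)/r$, because $r(r+2)<(r+1)^2$.
\end{proof}

\section{A first upper bound}\label{sec:first}

In this section we treat the second case of~\eqref{eq:kappa}. We find a blue homomorphism which uses only the red clusters.

\begin{proof}[Proof of Lemma~\ref{lem:main} when $\kappa=2^{d+1}+4(D-d)$]
We assume Setting~\ref{setting}. As $2^{d+1}\ge4d$, we have $\kappa\ge4D$, and so
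\begin{equation}\label{eq:first}
2D\lambda\le\tfrac12-\tfrac\gamma4\quad\text{and}\quad(2^d+D-d)\lambda\le\tfrac12\,.
\end{equation}
By Lemma~\ref{lem:degrees}\ref{deg:i}, each cluster of $A$ is blue-adjacent to all of $A$ except for a set of measure at most $\lambda+\eps$. So we can greedily choose pairwise blue-adjacent hubs $u_1,\dots,u_r\in A$.

Let $Y$ and $(H,S)$ be given. For $\mathbf y=(y_1,\dots,y_{2D})$ and $x\in\Omega$, put
\begin{align*}
f(\mathbf y,x)&=\one_{A\setminus Y}(x)\prod_{i\le d}\wblue(y_i,x)\prod_{d<i\le D}\one[\wblue(y_i,x)>0]\,,\\
g(\mathbf y,x)&=\one_{A\setminus Y}(x)\prod_{i\le2D}\one[\wblue(y_i,x)>0]\,.
\end{align*}
Suppose that $\mathbf y\in A^{2D}$. By~\eqref{eq:first} we have $\int g(\mathbf y,\cdot)\,d\mu\ge\gamma/4-O(\eps)$. The clusters $x\in A\setminus Y$ which are blue-adjacent to $y_{d+1},\dots,y_D$ and form no missing pair with $y_1,\dots,y_d$ have measure at least $\frac12-(D-d)\lambda-O(\eps)\ge2^d\lambda-O(\eps)$. We integrate Lemma~\ref{lem:conlon}, with $t_i=\wred(y_i,x)$, over these clusters. Using Lemma~\ref{lem:degrees}\ref{deg:i}, we obtain
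\[\int f(\mathbf y,\cdot)\,d\mu\ge2^{1-d}\cdot2^d\lambda-\lambda-O(\eps)=\lambda-O(\eps)\,.\]

Take $\hat\mu$ from Lemma~\ref{lem:sample}, applied to $f$ and $g$ with $U=\{u_1,\dots,u_r\}$. Map $S$ as in~\ref{main:a}, and map the other vertices one at a time in the degeneracy order. When we reach $v$, list the images of its neighbours which are already mapped, starting with the neighbours in $S$, and pad this list with copies of $u_1$ to obtain $\mathbf y\in A^{2D}$. Before padding, the list has at most $2D$ entries, and at most $D$ entries if $v$ is ordinary. Choose $\psi(v)=x$ with probability proportional to $f(\mathbf y,x)\hat\mu(x)$ if $v$ is ordinary, and to $g(\mathbf y,x)\hat\mu(x)$ otherwise.

The two estimates above also hold for $\hat\mu$, so these choices are possible. They give a blue homomorphism satisfying~\ref{main:a} and~\ref{main:b}. If $v$ is ordinary then $f(\mathbf y,x)\le p_v(x)$, whatever the earlier choices were. Hence $\bP(\psi(v)=x)\le p_v(x)\,\bE\hat\mu(x)/(\lambda-O(\eps))$, which gives~\ref{main:c}.
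\end{proof}

\section{Clusters of both colours, and the sharp upper bound}\label{sec:sharp}

Throughout this section we assume Setting~\ref{setting} and $\kappa=2^d\ge4d(D+2)^2$. Since $D\ge d$, this forces $d\ge14$, and
\begin{equation}\label{eq:small}
(r+1)\lambda\le\frac1{4d(r+1)}\le\frac1{896}\,.
\end{equation}
We again look for a blue homomorphism with hubs in $A$, but now we have to use $B$ as well. The obstacle is the set
\[Z=\Big\{x\in B:\mu\big(\{y\in A:\wred(x,y)=1\}\big)>\tfrac1{16}\Big\}\]
of blue clusters which have too few blue neighbours in $A$. We first choose the hubs so that nothing is lost by discarding $Z$.

\begin{lemma}\label{lem:hubs}
There are pairwise blue-adjacent $u_1,\dots,u_r\in A$ such that for each $i\in[r]$ we have
\[\int_{\Omega\setminus Z}(2-\phi_{u_i})\,d\mu\ge1+\gamma/2\,.\]
\end{lemma}

\begin{proof}
Let $A^*=\{u\in A:\mu(Z\cap\Full(u))\ge\mu(Z)/28\}$. If $Z$ is empty, then $A^*=A$. Otherwise, counting the pairs in $A\times Z$ of red weight one gives
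\[\frac{\mu(Z)}{16}\le\mu(A^*)\mu(Z)+\frac{\mu(Z)}{28}\,.\]
In either case $\mu(A^*)\ge\frac3{112}>D(\lambda+\eps)$. By Lemma~\ref{lem:degrees}\ref{deg:i}, we can greedily choose $r$ pairwise blue-adjacent clusters in $A^*$.

We have $\phi_u=4d\ge56$ on $\Full(u)$, so each $u\in A^*$ satisfies $\int_Z(2-\phi_u)\,d\mu\le0$. On the other hand, $\int(2-\phi_u)\,d\mu\ge1+\gamma/2$ by Lemma~\ref{lem:degrees}\ref{deg:iii}.
\end{proof}

We know nothing about the blue edges between different clusters of $B$. So each outcome of $\psi$ will use at most one cluster of $B$. This is possible because $\mu(B)\le\frac12$ and Lemma~\ref{lem:trunc} allows us to truncate densities at $2$.

\begin{proof}[Proof of Lemma~\ref{lem:main} when $\kappa=2^d$]
Take the hubs from Lemma~\ref{lem:hubs}, and let $Y$ and $(H,S)$ be given. We first define a function $\nu_v\colon\Omega\to[0,2]$ for each $v\notin S$.

If $v$ is ordinary, list the hubs $u_{\chi(s)}$ for $s\in N(v)\cap S$, with multiplicity, and pad the list with copies of $u_1$ to obtain $y_1,\dots,y_d$. Put
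\[\nu_v(x)=\one_{\Omega\setminus(Y\cup Z)}(x)\min\Big(2,\prod_{i=1}^d2\wblue(y_i,x)\Big)\le2^dp_v(x)\,.\]
Outside $Z$, Lemma~\ref{lem:trunc} applies to $\nu_v(x)$ with $s_i=2\wred(y_i,x)$, except on a set of measure $O(\eps)$. Its first bound with Lemma~\ref{lem:hubs}, and its second bound with Lemma~\ref{lem:degrees}\ref{deg:iii}, give
\[\int\nu_v\,d\mu\ge1+\frac\gamma2-O(\eps)\quad\text{and}\quad\int_A\nu_v\,d\mu\ge\frac{4\mu(A)-1}5-O(\eps)\ge\frac15-O(\eps)\,.\]
If $v$ is exceptional, let $\nu_v$ be $2$ on the clusters of $A\setminus Y$ which are blue-adjacent to all the hubs, and $0$ elsewhere. Then $\int_A\nu_v\,d\mu\ge1-2r\lambda-O(\eps)\ge0.99$. In both cases, each cluster in the support of $\nu_v$ is blue-adjacent to $u_{\chi(s)}$ for all $s\in N(v)\cap S$.

There are at most $r^d+1$ different functions $\nu_v$. Apply Lemma~\ref{lem:sample} to these, to $\one_B$, and to the two functions $\one_A(x)\one[\wblue(y,x)=0]$ and $\one_B(x)\one[\wblue(y,x)=0]$. Condition on the resulting measure $\hat\mu$. By the estimates above, Lemma~\ref{lem:degrees} and the definition of $Z$, it has the following properties.
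\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} For all $v\notin S$ we have $\frac23\le\int\nu_v\,d\hat\mu\le2$ and $\int_A\nu_v\,d\hat\mu\ge\frac15-O(\eps)$.
\item\label{P2} For ordinary $v$ we have $\int\nu_v\,d\hat\mu\ge1+2\eps$. Also $2\hat\mu(B)\le1+2\eps$.
\item\label{P3} For $y\in A\cap\supp\hat\mu$, the clusters not blue-adjacent to $y$ have $\hat\mu$-measure at most $\lambda+2\eps$ in $A$, and at most $(r+1)\lambda$ in $B$.
\item\label{P4} For $x\in(B\setminus Z)\cap\supp\hat\mu$, the clusters of $A$ not blue-adjacent to $x$ have $\hat\mu$-measure at most $\frac1{16}+2\eps$.
\end{enumerate}

Let $\pi_v$ be the probability measure proportional to $\nu_v\hat\mu$. By~\ref{P1} we have $\pi_v\le3\hat\mu$. Put $\pi^*(x)=2\hat\mu(x)/(1+2\eps)$ for $x\in B\setminus Z$. By~\ref{P2}, the total mass of $\pi^*$ is at most one, and $\pi_v\le\pi^*$ on $B\setminus Z$ for all $v\notin S$. Choose a random cluster $x^*$, equal to $x\in B\setminus Z$ with probability $\pi^*(x)$, and undefined with the remaining probability.

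\begin{claim}\label{cl:couple}
We can choose the images $\psi(v)$ of the vertices $v\notin S$, jointly with $x^*$, so that $\psi(v)$ has distribution $\pi_v$ and the following always hold.
\begin{enumerate}[label=(\roman*)]
\item If $\psi(v)\in B$, then $\psi(v)=x^*$.
\item\label{cl:ii} If $\psi(v)\in A$, then $\psi(v)$ is blue-adjacent to $x^*$, when this is defined, and to $\psi(v')$ for each earlier neighbour $v'\notin S$ of $v$ with $\psi(v')\in A$.
\end{enumerate}
\end{claim}

\begin{proof}
We follow the degeneracy order. When we reach $v$, call the values of $x^*$ and of the images chosen so far the \emph{history}. If $x^*$ is defined, we set $\psi(v)=x^*$ with conditional probability $\pi_v(x^*)/\pi^*(x^*)$. Since $\pi_v$ vanishes on $Z$, each $x\in B$ receives probability exactly $\pi_v(x)$.

Let $P(\omega)$ be the probability that the history is $\omega$ and $\psi(v)$ has not been set, and let $Q$ be the restriction of $\pi_v$ to $A$. Both measures have total mass $\pi_v(A)$. Call $(\omega,y)$ permitted if setting $\psi(v)=y$ after the history $\omega$ would satisfy~\ref{cl:ii}.

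Fix $\omega\in\supp P$. By~\ref{P3} and~\ref{P4}, the clusters $y\in A$ which are not permitted with $\omega$ have $\hat\mu$-measure at most $\frac1{16}+D\lambda+O(\eps)$. As $\nu_v\le2$, it follows from~\ref{P1} and~\eqref{eq:small} that the permitted ones have $Q$-mass at least
\[\frac12\Big(\frac15-\frac18-2D\lambda-O(\eps)\Big)>\frac1{30}\,.\]
Now fix $y\in\supp Q$. We have $\pi^*\le2\hat\mu$, and the image of each earlier neighbour $v'\notin S$ has distribution $\pi_{v'}\le3\hat\mu$. By~\ref{P3} and~\eqref{eq:small}, the histories which are not permitted with $y$ have $P$-mass at most
\[2(r+1)\lambda+3D(\lambda+2\eps)\le5(r+1)\lambda<\frac1{30}\,.\]
Lemma~\ref{lem:hall} gives a coupling of $P$ and $Q$ on the permitted pairs. If $\psi(v)$ has not been set, we draw it from this coupling, conditioned on the history. Then $\psi(v)$ has distribution $\pi_v$, and the distribution of the history is unchanged.
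\end{proof}

Map $S$ as in~\ref{main:a}. Edges meeting $S$ go to blue-adjacent pairs by the choice of the hubs and of the $\nu_v$. The other edges do so by Claim~\ref{cl:couple}, since $x^*$ is blue-adjacent to itself. So $\psi$ is a blue homomorphism, and~\ref{main:b} holds because each $\pi_v$ is supported in $(\supp\hat\mu)\setminus Y$. Finally, for ordinary $v$ we have $\pi_v\le\nu_v\hat\mu\le2^dp_v\hat\mu$. Averaging over $\hat\mu$ gives~\ref{main:c}.
\end{proof}

\section{Regularity Method: proof of Theorem~\ref{thm:general}}\label{sec:reg}

For vertex sets $X$ and $X'$ in a graph, not necessarily disjoint, let $\dens(X,X')$ be the proportion of pairs in $X\times X'$ which are edges. The pair is \emph{$\eps$-regular} if passing to subsets of sizes at least $\eps|X|$ and $\eps|X'|$ changes the density by at most $\eps$. We use the following strengthening of Szemer\'edi's Regularity Lemma~\cite{Sz}.

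\begin{lemma}[Conlon, Fox and Wigderson~{\cite[Lemma~2.1]{CFW}}]\label{lem:reg}
For all $\eps>0$ and $M_0$ there is $M$ such that every sufficiently large graph has an equitable partition $V_1,\dots,V_m$, with $M_0\le m\le M$, in which for each $x\in[m]$ the pair $(V_x,V_x)$ is $\eps$-regular, and $(V_x,V_y)$ is $\eps$-regular for all but at most $\eps m$ values of $y$.
\end{lemma}

Our embedding lemma is the greedy argument of Chen and Schelp~\cite{CS}.

\begin{lemma}\label{lem:greedy}
For all $b\in\mathbb N$ and $0<\rho\le1$ there is $\eta>0$ with the following property. Let $J$ be a graph with a vertex order, and for each $v\in V(J)$ let $C_v\subseteq W_v$ be vertex sets in a graph $G$ with $|C_v|\ge\rho|W_v|$ and $|J|\le\eta|W_v|$. Suppose that
\begin{itemize}
\item $(W_u,W_v)$ is $\eta$-regular with density at least $\rho$ for each $uv\in E(J)$,
\item each vertex has at most $b$ earlier neighbours, and
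\item for each $v$, the triple $\big(W_{v'},C_{v'},\{u\in N(v'):u<v\}\big)$ takes at most $b$ values as $v'$ ranges over the later neighbours of $v$.
\end{itemize}
Then we can embed $J$ in $G$ vertex by vertex, in order, with each $v$ mapped into $C_v$. This remains true if, when we reach $v$, up to $\eta|W_v|$ images are forbidden, depending on the earlier choices.
\end{lemma}

\begin{proof}
Let $\eta=(\rho/2)^{b+1}/(b+3)$. The candidates for an unembedded vertex $v$ are the vertices of $C_v$ adjacent to the images of all its embedded neighbours. We maintain that $v$ has at least $(\rho/2)^{j+1}|W_v|$ candidates when $j$ of its neighbours are embedded. When we reach $v$, its later neighbours have at most $b$ different pairs consisting of $W_{v'}$ and a candidate set. For each of these, by regularity, at most $\eta|W_v|$ vertices of $W_v$ are adjacent to less than a $\rho/2$-fraction of the candidate set. Together with the used and forbidden vertices, this rules out at most $(b+2)\eta|W_v|$ candidates for $v$, so one remains.
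\end{proof}

A vertex of large degree may have neighbours in every cluster, but regularity only makes its image typical to most clusters. To deal with this, we shrink the hubs so that the bad clusters are known in advance.

For a tuple of vertices $z=(z_1,\dots,z_q)$ and $I\subseteq[q]$, let $f_I(z,X)$ be the proportion of vertices of $X$ which are adjacent to $z_i$ for all $i\in I$. If $(W_i,X)$ is $\eps$-regular for each $i\in I$, and the $z_i\in W_i$ are uniform and independent, then
\begin{equation}\label{eq:typical}
\bE\Big|f_I(z,X)-\prod_{i\in I}\dens(W_i,X)\Big|\le3|I|\eps\,.
\end{equation}
Indeed, regularity gives $\bE\big||N(z_i)\cap X'|-\dens(W_i,X)|X'|\big|\le3\eps|X|$ for every $X'\subseteq X$, and we apply this once for each $i\in I$.

\begin{lemma}\label{lem:shrink}
For all $q\in\mathbb N$ and $0<\sigma,\xi<1$ there are $\eps_0,\rho>0$ such that for all $\delta>0$ and $M$ there is $\alpha>0$ with the following property. Let $G$ be a sufficiently large graph with an equitable partition $V_1,\dots,V_m$, where $m\le M$. Let $W_1,\dots,W_q$ be parts, not necessarily distinct, each forming an $\eps_0$-regular pair with all but at most $\eps_0m$ parts. Let $J$ be a graph on $[q]$ such that $(W_i,W_j)$ is $\eps_0$-regular with density at least $\sigma$ for all $ij\in E(J)$. Then there are sets $U_i\subseteq W_i$ with $|U_i|\ge\alpha|G|$, and $Y\subseteq[m]$ with $|Y|\le\xi m$, such that
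\begin{enumerate}[label=(\roman*)]
\item $(U_i,U_j)$ is $\delta$-regular with density at least $\rho$ for all $ij\in E(J)$, and
\item\label{shrink:ii} all but at most a $\delta$-fraction of the tuples $z\in U_1\times\dots\times U_q$ satisfy
\[f_I(z,V_x)\ge\prod_{i\in I}\dens(W_i,V_x)-\xi\quad\text{for all $I\subseteq[q]$ and all $x\notin Y$.}\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p=\sigma^{q^2}/2$ and $\rho=p/(4q^2)$, and let $\eps_0$ be small in terms of $q$, $\sigma$ and $\xi$. Let $\eps_1$ be small in terms of all these constants, $\delta$ and $M$. By the Regularity Lemma, we can refine the partition into a bounded number of \emph{cells} so that all but at most $\eps_1|G|^2$ ordered pairs of vertices lie in $\eps_1$-regular pairs of cells. Choose $\alpha$, depending only on the bound for the number of cells, so that the cells smaller than $\alpha|G|$ cover at most $\eps_1|G|$ vertices.

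Pick $z_i\in W_i$ uniformly and independently, and let $U_i$ be the cell containing $z_i$. Let $Y$ be the set of $x$ such that $\big|f_I(z,V_x)-\prod_{i\in I}\dens(W_i,V_x)\big|>\xi/2$ for some $I$.

By the counting lemma, with probability at least $\sigma^{q^2}-q^2\eps_0\ge p$ we have $z_iz_j\in E(G)$ for all $ij\in E(J)$. For each $ij$, the probability that $z_iz_j\in E(G)$ but $\dens(U_i,U_j)<\rho$ is at most $\rho$. By~\eqref{eq:typical} we have $\bE|Y|\le(q+6q2^q/\xi)\eps_0m$, so $|Y|>\xi m$ with probability at most $p/4$. Thus, with probability at least $p/2$, the densities and $|Y|$ are as required.

Now let $z'$ be a fresh uniform element of $U_1\times\dots\times U_q$. Given the cells $U_i$, both $z$ and $z'$ are uniform in this product. If a cell $X$ forms an $\eps_1$-regular pair with each $U_i$, then by~\eqref{eq:typical} the conditional expectation of $|f_I(z,X)-f_I(z',X)|$ is at most $6q\eps_1$. Averaging over the cells in $V_x$, and using that each part has at least $|G|/(2M)$ vertices, we get
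\[\bE\big|f_I(z,V_x)-f_I(z',V_x)\big|\le6q\eps_1+4qM^2\eps_1\quad\text{for all $I$ and $x$.}\]
By Markov's inequality, with probability at least $1-p/8$ the tuple $z$ is such that all but at most a $\delta$-fraction of the $z'$ satisfy $|f_I(z,V_x)-f_I(z',V_x)|\le\xi/2$ for all $I$ and $x$. This implies~\ref{shrink:ii}. Also with probability at least $1-p/8$, each $U_i$ has size at least $\alpha|G|$, and $(U_i,U_j)$ is $\eps_1$-regular for all $i\ne j$. So some choice of $z$ has all the required properties.
\end{proof}

In the proof below we allocate the components of $H-S$ independently at random, in the same way as intervals of a bandwidth order are allocated in~\cite{AMRS}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
It suffices to prove that $R(H,H)\le N:=\lceil(1+10\gamma)\kappa n\rceil$ when $\gamma\le\frac1{100}$.

Take $\eps$ and $L$ from Lemma~\ref{lem:main}, and $b$ from Lemma~\ref{lem:closure}. Put
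\[q=rb\,,\qquad\sigma=\gamma/D\,,\qquad\xi=\min(\eps/2,\gamma\sigma^D)\,,\qquad\rho_1=\gamma\sigma^D/(2r^r)\,.\]
Let $\eta_1$ be given by Lemma~\ref{lem:greedy} for $L2^b$ and $\rho_1$. Let $\eps_0\le\min(\eps,\eta_1)$ and $\rho_2$ be given by Lemma~\ref{lem:shrink} for $q$, $\sigma$ and $\xi$. Let $\eta_2$ be given by Lemma~\ref{lem:greedy} for $q2^b$ and $\rho_2$, and put $\delta=\frac12(\eta_22^{-q-b})^D$. Take $M$ from Lemma~\ref{lem:reg} for $\eps_0/2$ and $M_0=\lceil2r/\eps\rceil$, and $\alpha$ from Lemma~\ref{lem:shrink} for $\delta$ and $M$. Finally, let $\beta$ be sufficiently small and $n$ sufficiently large.

Given a red/blue colouring of $K_N$, apply Lemma~\ref{lem:reg} to the red graph to obtain $V_1,\dots,V_m$. As $N$ is large, a pair of parts (possibly equal) which is $\eps_0/2$-regular in red is $\eps_0$-regular in both colours. We define an $\eps$-template on $\Omega=[m]$. Give $x$ the majority colour inside $V_x$. For $x\ne y$, the pair $xy$ is missing if $(V_x,V_y)$ is not $\eps_0$-regular. Otherwise $w_c(x,y)$ is its density in colour $c$, rounded to $0$ if it is below $\sigma$ and to $1$ if it is above $1-\sigma$.

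Let $c$ and $u_1,\dots,u_r$ be given by Lemma~\ref{lem:main}, and let $G$ be the graph of colour $c$. If $x$ and $y$ are $c$-adjacent, then $w_c(x,y)\ge\sigma$, and $(V_x,V_y)$ is $\eps_0$-regular in $G$ with density at least $\sigma$. If $x\ne y$, then $\dens(V_x,V_y)\ge(1-\sigma)w_c(x,y)$ in $G$.

Identify $[q]$ with $[r]\times[b]$. Apply Lemma~\ref{lem:shrink} to $G$ with $W_{(i,j)}=V_{u_i}$, where $J$ joins two pairs if their first coordinates differ. We obtain sets $U_{(i,j)}$ and $Y$. Add the hubs to $Y$; we still have $\mu(Y)\le\xi+r/m\le\eps$.

Now let $H$ be as in the theorem. Apply Lemma~\ref{lem:closure} to a set $S_0$ witnessing that $H$ is $\beta$-separable. We get a rooted graph $(H,S)$ in which $|S|\le b\beta n$, at most $b\beta n$ vertices are exceptional, and each component of $H-S$ has at most $\beta n$ vertices. In both applications of Lemma~\ref{lem:greedy} below, we use the $b$-arrangeable order in which $S$ comes first.

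\begin{claim}\label{cl:S}
There is an embedding of $H[S]$ in $G[V_{u_1}\cup\dots\cup V_{u_r}]$ such that for all $v\notin S$ and $x\notin Y$, the set $X_{v,x}$ of common neighbours in $V_x$ of the images of $N(v)\cap S$ satisfies $|X_{v,x}|\ge(1-2\gamma)p_v(x)|V_x|$.
\end{claim}

\begin{proof}
Each $s\in S$ has a common neighbour outside $S$ with fewer than $b$ earlier vertices. So we can greedily find $\chi'\colon S\to[b]$ which is injective on $N(v)\cap S$ for each $v\notin S$. Put $\iota(s)=(\chi(s),\chi'(s))$. We embed $H[S]$ by Lemma~\ref{lem:greedy}, with $C_s=W_s=U_{\iota(s)}$. Its hypotheses hold because the triples take at most $q2^b$ values, $\delta\le\eta_2$, and $|S|\le\eta_2\alpha N$. We use the forbidden sets to ensure that each $v\notin S$ satisfies
\begin{equation}\label{eq:goal}
|X_{v,x}|\ge\Big(\prod_{s\in N(v)\cap S}\dens(V_{u_{\chi(s)}},V_x)-\xi\Big)|V_x|\quad\text{for all $x\notin Y$.}
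\end{equation}

At any stage, let the \emph{risk} of $v$ be the probability that~\eqref{eq:goal} fails if its unembedded neighbours $s\in S$ are mapped independently and uniformly into their sets $U_{\iota(s)}$. Initially the risk is at most $\delta$, by Lemma~\ref{lem:shrink}\ref{shrink:ii}. When we embed a neighbour $s$ of $v$, the new risk is a function of the image of $s$, and the mean of this function over $U_{\iota(s)}$ is the old risk. The function is determined by $\iota(N(v)\cap S)$ and the set of neighbours of $v$ before $s$. Hence at most $2^{q+b}$ functions arise at this step. We forbid the images which multiply some risk by more than $2^{q+b}/\eta_2$. By Markov's inequality there are at most $\eta_2|U_{\iota(s)}|$ of them.

At the end each risk is $0$ or $1$, and is at most $\delta(2^{q+b}/\eta_2)^D<1$. So~\eqref{eq:goal} holds. Since $x\notin Y$ is not a hub, the product in~\eqref{eq:goal} is at least $(1-\sigma)^Dp_v(x)\ge(1-\gamma)p_v(x)$. Finally, either $p_v(x)=0$, or $p_v(x)\ge\sigma^D$ and then $\xi\le\gamma p_v(x)$.
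\end{proof}

Fix this embedding of $H[S]$. On each component of $H-S$, use an independent copy of the random homomorphism from Lemma~\ref{lem:main}. The copies agree on $S$, so they combine to a $c$-homomorphism $\psi$ of $H$. In particular $p_v(\psi(v))\ge\sigma^D$ for all $v\notin S$. Put
\[\Lambda_x=\sum_{v\notin S\,:\,\psi(v)=x}\frac1{p_v(x)}\,.\]
By Lemma~\ref{lem:main}\ref{main:c} we have $\bE\Lambda_x\le(1+\gamma)\kappa n/m+b\beta\sigma^{-D}n$. As the components have at most $\beta n$ vertices, the variance of $\Lambda_x$ is at most $\beta\sigma^{-2D}n^2$. By Chebyshev's inequality and the choice of $\beta$, we can fix an outcome in which
\[\Lambda_x\le(1+2\gamma)\kappa n/m\le(1-6\gamma)|V_x|\quad\text{for all $x$.}\]

The \emph{type} of $v\notin S$ is the multiset of the values $\chi(s)$ for $s\in N(v)\cap S$. There are at most $r^r$ types, and the function $p_v=p_\tau$ depends only on the type $\tau$ of $v$. Let $n_{x,\tau}$ be the number of vertices of type $\tau$ which $\psi$ sends to $x$. Whenever $n_{x,\tau}>0$, put
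\[\theta_{x,\tau}=\frac{n_{x,\tau}}{(1-3\gamma)p_\tau(x)|V_x|}+\frac\gamma{r^r}\,.\]
For each $x$, these numbers sum to at most $\frac{1-6\gamma}{1-3\gamma}+\gamma\le1$. So we can form disjoint sets $V_{x,\tau}\subseteq V_x$ by placing each vertex of $V_x$ independently in $V_{x,\tau}$ with probability $\theta_{x,\tau}$. By Claim~\ref{cl:S} and Chernoff's inequality, there is an outcome in which every $v\notin S$, of type $\tau$ and with $\psi(v)=x$, satisfies
\begin{equation}\label{eq:room}
|X_{v,x}\cap V_{x,\tau}|\ge(1-3\gamma)p_\tau(x)\theta_{x,\tau}|V_x|\ge n_{x,\tau}+\rho_1|V_x|\,.
\end{equation}

We now embed the components of $H-S$ one after another, using Lemma~\ref{lem:greedy}. For a vertex $v$ of the current component, of type $\tau$ and with $\psi(v)=x$, let $W_v=V_x$, and let $C_v$ consist of the vertices of $X_{v,x}\cap V_{x,\tau}$ not used by earlier components. At most $n_{x,\tau}$ vertices are ever embedded in $V_{x,\tau}$, so $|C_v|\ge\rho_1|W_v|$ by~\eqref{eq:room}. The component has at most $\beta n\le\eta_1|W_v|$ vertices, and its edges correspond to $\eta_1$-regular pairs of density at least $\sigma\ge\rho_1$.

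It remains to count the triples. Since $S$ comes first, the triple of a later neighbour $v'$ of $v$ is determined by $\psi(v')$ and the set of neighbours of $v'$ in $H$ which precede $v$. By Lemma~\ref{lem:main}\ref{main:b} and arrangeability, there are at most $L2^b$ possibilities. So Lemma~\ref{lem:greedy} applies to every component. Their images avoid that of $S$ because the hubs lie in $Y$, and edges to $S$ are preserved because $C_v\subseteq X_{v,\psi(v)}$. We obtain a copy of $H$ in $G$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:final}

The lower bounds were proved in Section~\ref{sec:notation}. For the upper bounds we need three facts about an $n$-vertex graph $H$ with no $K_t$ minor.
\begin{itemize}
\item It is $a$-arrangeable for some $a=a(t)$ (R\"odl and Thomas~\cite{RT}).
\item It is $O(t\sqrt{\log t})$-degenerate (Kostochka~\cite{Ko} and Thomason~\cite{Th84}).
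\item Deleting at most $t^{3/2}\sqrt n$ suitable vertices leaves components with at most $2n/3$ vertices each (Alon, Seymour and Thomas~\cite{AST}).
\end{itemize}
Applying the third fact repeatedly to components with more than $\beta n$ vertices shows that, for fixed $t$ and $\beta>0$, the graph $H$ is $\beta$-separable once $n$ is large.

\begin{proof}[Proof of Theorem~\ref{thm:main}, upper bounds]
A graph of treewidth at most $k$ has no $K_{k+2}$ minor. It is $k$-degenerate, and so contains no $K_{k+1,k+1}$. For $k\ge14$ we have $2^k\ge4k(k+2)^2$, so~(a) follows from Theorem~\ref{thm:general} with $d=D=k$.

For~(c), let $d=\vc(F)-1$, and let $H$ have no $F$ minor. Then $H$ has no $K_t$ minor. It also contains no $K_{d+1,t^2}$. Indeed, contracting $\binom{d+1}2$ edges of that graph turns its small side into a clique with at least $t$ common neighbours, and the result contains $F$. We may take $D=O(t\sqrt{\log t})$ with $D\ge t>d$. Since $d\ge3\log_2t-1$, for large $t$ we have
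\[\frac{2^d}d\ge\frac{t^3}{6\log_2t}\ge4(D+2)^2\,.\]
So $\kappa(d,D)=2^d$, and Theorem~\ref{thm:general} gives~(c). Part~(b) is the case $F=K_t$.
\end{proof}

We finish by explaining why the formula in Theorem~\ref{thm:main}(a) also holds for $k\le2$. For $k=1$ this follows from~\cite{Zhao}. For $k=2$ we use the recently proved shadow form of Kalai's conjecture (see Mubayi and Verstraete~\cite[Theorem~2.1]{MV}): a $3$-uniform hypergraph which avoids a given tight tree with $e$ edges has at most $(e-1)/3$ times as many edges as its shadow. An $n$-vertex graph $H$ of treewidth at most $2$ lies in a $2$-tree on $n$ vertices, whose triangles form a tight tree with $n-2$ edges. So a colouring of $K_N$ with no monochromatic $H$ has at most $\frac{n-3}3\binom N2$ monochromatic triangles. By Goodman's bound~\cite{Goodman} it has at least $N(N-1)(N-5)/24$, and hence $R(H,H)\le4n-6$. We conjecture that the formula holds in the remaining cases $3\le k\le13$ as well.

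\begin{thebibliography}{99}

\bibitem{ABS} P.~Allen, G.~Brightwell and J.~Skokan, \emph{Ramsey-goodness---and otherwise}, Combinatorica \textbf{33} (2013), 125--160.

\bibitem{AMRS} P.~Allen, D.~Mergoni Cecchelli, B.~Roberts and J.~Skokan, \emph{The Ramsey numbers of squares of paths and cycles}, Electron. J. Combin. \textbf{31}(2) (2024); arXiv:2212.14860.

\bibitem{AST} N.~Alon, P.~Seymour and R.~Thomas, \emph{A separator theorem for nonplanar graphs}, J. Amer. Math. Soc. \textbf{3} (1990), 801--808.

\bibitem{BTW} J.~B\"ottcher, A.~Taraz and A.~W\"urfl, \emph{Spanning embeddings of arrangeable graphs with sublinear bandwidth}, Random Structures Algorithms \textbf{48} (2016), 270--289.

\bibitem{BE} S.~A.~Burr and P.~Erd\H{o}s, \emph{On the magnitude of generalized Ramsey numbers for graphs}, Infinite and Finite Sets I, Colloq. Math. Soc. J\'anos Bolyai \textbf{10}, North-Holland, 1975, 215--240.

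\bibitem{CS} G.~Chen and R.~H.~Schelp, \emph{Graphs with linearly bounded Ramsey numbers}, J. Combin. Theory Ser. B \textbf{57} (1993), 138--149.

\bibitem{CL} W.~Chen and Q.~Lin, \emph{Ramsey numbers of degenerate graphs: a single-exponential bound}, arXiv:2612.04043.

\bibitem{CRST} V.~Chv\'atal, V.~R\"odl, E.~Szemer\'edi and W.~T.~Trotter, \emph{The Ramsey number of a graph with bounded maximum degree}, J. Combin. Theory Ser. B \textbf{34} (1983), 239--243.

\bibitem{Conlon} D.~Conlon, \emph{The Ramsey number of books}, Adv. Comb. (2019), Paper No.~3.

\bibitem{CFW} D.~Conlon, J.~Fox and Y.~Wigderson, \emph{Ramsey numbers of books and quasirandomness}, Combinatorica \textbf{42} (2022), 309--363.

\bibitem{DS} N.~Dragani\'c and B.~Sudakov, \emph{Ramsey numbers of sparse graphs: the power of many cliques}, arXiv:2612.02430.

\bibitem{Drange} P.~G.~Drange et al., \emph{Kernelization and sparseness: the case of dominating set}, Proceedings of STACS 2016.

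\bibitem{DN} Z.~Dvo\v{r}\'ak and S.~Norin, \emph{Strongly sublinear separators and polynomial expansion}, SIAM J. Discrete Math. \textbf{30} (2016), 1095--1101.

\bibitem{EFRS} P.~Erd\H{o}s, R.~J.~Faudree, C.~C.~Rousseau and R.~H.~Schelp, \emph{The size Ramsey number}, Period. Math. Hungar. \textbf{9} (1978), 145--161.

\bibitem{Goodman} A.~W.~Goodman, \emph{On sets of acquaintances and strangers at any party}, Amer. Math. Monthly \textbf{66} (1959), 778--783.

\bibitem{GRR} R.~L.~Graham, V.~R\"odl and A.~Ruci\'nski, \emph{On graphs with linear Ramsey numbers}, J. Graph Theory \textbf{35} (2000), 176--192.

\bibitem{HS} A.~Hajnal and E.~Szemer\'edi, \emph{Proof of a conjecture of P.~Erd\H{o}s}, Combinatorial Theory and its Applications II, North-Holland, 1970, 601--623.

\bibitem{Ko} A.~V.~Kostochka, \emph{Lower bound of the Hadwiger number of graphs by their average degree}, Combinatorica \textbf{4} (1984), 307--316.

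\bibitem{Lee} C.~Lee, \emph{Ramsey numbers of degenerate graphs}, Ann. of Math. \textbf{185} (2017), 791--829.

\bibitem{MV} D.~Mubayi and J.~Verstraete, \emph{Kalai's conjecture for tight trees}, arXiv:2609.08012.

\bibitem{RT} V.~R\"odl and R.~Thomas, \emph{Arrangeability and clique subdivisions}, The Mathematics of Paul Erd\H{o}s II, Springer, 1997, 236--239.

\bibitem{SS} N.~Sauer and J.~Spencer, \emph{Edge disjoint placement of graphs}, J. Combin. Theory Ser. B \textbf{25} (1978), 295--302.

\bibitem{Sz} E.~Szemer\'edi, \emph{Regular partitions of graphs}, Probl\`emes combinatoires et th\'eorie des graphes, Colloq. Internat. CNRS \textbf{260}, Paris, 1978, 399--401.

\bibitem{Th82} A.~Thomason, \emph{On finite Ramsey numbers}, European J. Combin. \textbf{3} (1982), 263--273.

\bibitem{Th84} A.~Thomason, \emph{An extremal function for contractions of graphs}, Math. Proc. Cambridge Philos. Soc. \textbf{95} (1984), 261--265.

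\bibitem{Zhao} Y.~Zhao, \emph{Proof of the $(n/2-n/2-n/2)$ conjecture for large $n$}, Electron. J. Combin. \textbf{18} (2011), Paper 27.

\bibitem{Zhu} X.~Zhu, \emph{Colouring graphs with bounded generalized colouring number}, Discrete Math. \textbf{309} (2009), 5562--5568.

\end{thebibliography}

\end{document}
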